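\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On the Exterior Field of an Ellipsoid and Applications to the Inverse Conductivity Problem with One Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a bounded homogeneous body in $\RR^n$, $n\ge2$, placed in a uniform electric or magnetic field. We prove that if, for a single applied field, the induced field far from the body is that of a uniformly polarized ellipsoid, then the body is a confocal ellipsoid. In particular, only a ball can respond as an exact dipole. The body may be any compact set of positive measure with connected complement. Its material may be unknown, anisotropic and nonlinear, as long as the constitutive law is monotone. We deduce that every ellipsoid is uniquely determined, among all inclusions of the same material, by its response to one uniform field. For isotropic conductors we obtain a similar result for applied fields given by an ellipsoidal harmonic of any degree.
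\end{abstract}

\noindent{\bf Key words:} Inverse conductivity problem, single measurement, global uniqueness, ellipsoids, neutral inclusions, overdetermined problems

\noindent{\bf AMS subject classifications:} 35R30, 35N25, 31B20, 78A30

\section{Introduction}
Global uniqueness in the inverse conductivity problem with one measurement is a long-standing question, even for very simple shapes. In this problem an inclusion $K$ of constant conductivity lies in a homogeneous medium, one field is applied, and $K$ is to be found from the potential outside. The classical uniqueness theorems compare two inclusions from the same restricted class. Convex polygons and polyhedra are treated in \cite{FI,BFS,LT}, under conditions on the geometry or on the data, and general polygons with two measurements in \cite{Seo}. Discs are determined among discs, and balls among balls \cite{KS1,KS2}. For general planar inclusions there is a local uniqueness theorem \cite{AIP}. The case of an ellipse is recorded as open in \cite{LT}. If the competing inclusion may have any shape, we know of no answer even for a ball in a uniform field.

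The response of an ellipsoid to a uniform field has been known since Poisson and Maxwell. The field inside is again uniform, so the induced field outside is that of a uniformly polarized ellipsoid. For a ball it is an exact dipole field. The converse of the interior statement is the conductivity version of Eshelby's conjecture. It holds if the interior field is uniform for all applied uniform fields \cite{KM,Liu}, but one field does not suffice when $n\ge3$ \cite{Liu}. The inverse problem calls for the converse of the exterior statement. Its gravitational analogue is known: a homogeneous solid which attracts like a point mass is a ball \cite{ASZ}, and a convex body is determined among solid domains by its exterior potential \cite{GS}. There the density is constant, whereas the polarization of a conductor is an unknown vector field which depends on the shape. The closest results for conductors concern coated inclusions that are neutral to \emph{all} uniform fields \cite{KL,KLS,Conf}. Their proofs combine $n$ independent solutions.

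In this paper we prove the converse of the exterior statement for a single field, in every dimension. If the induced field of a homogeneous body agrees near infinity with that of a uniformly polarized ellipsoid, then the body is an ellipsoid with the same foci. We assume no regularity or connectedness of the body, and no bound on its size or contrast. The material need not be known, isotropic or linear; we only ask that the current be a monotone function of the field. The precise statement is Theorem~\ref{thm:main}. Theorem~\ref{thm:harm} is its counterpart for isotropic conductors and applied fields of higher degree.

Our second group of results concerns the inverse problem. Theorem~\ref{thm:uni} states that the response to one uniform field determines an ellipsoid among all inclusions of the same material. By Theorem~\ref{thm:unik}, an unknown isotropic conductivity is determined at the same time exactly when the field does not point along a principal axis. We also show that a coated inclusion with an ellipsoidal outer boundary which is neutral to one uniform field has a confocal core. Without an assumption on the outer boundary there are many other such coated inclusions \cite{MS,JM}. Finally, if one nonconstant spherical harmonic is an eigenfunction of the Dirichlet-to-Neumann map of a two-phase ball, then the inclusion is a concentric ball. A symmetry theorem of this type, for radial data and an equation with a source term, is due to Sakaguchi \cite{Sak}. We stress that our theorems concern these specific excitations. They do not cover an arbitrary current on the boundary of an arbitrary domain.

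The proofs rest on a quadratic integral identity, in which the exterior field of the ellipsoid is continued analytically into the ellipsoid. We show that the integrand changes sign exactly on the boundary of the ellipsoid. The continuation is in general two-valued, and the sign has to be controlled on both branches. The continuation of the potential of an ellipsoid up to its focal set is classical, see \cite{KhL}. The use of a weight which changes sign across the boundary of a comparison domain goes back to Kuran's work on the mean value property \cite{Kur}.

Section~\ref{sec:form} sets up the problem and derives the identity. In Section~\ref{sec:conf} we construct the continued fields and determine the sign of the integrand. Section~\ref{sec:comp} turns this into an inequality for an arbitrary inclusion. The characterizations of ellipsoids are proved in Section~\ref{sec:main}, and their applications are collected in Section~\ref{sec:app}.

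\section{Formulation of the transmission problem}\label{sec:form}
Throughout, $n\ge2$, all functions are real, and the background has conductivity $1$. Ellipsoids are solid and closed.

\begin{defn}
An \emph{inclusion} is a compact set $K\subset\RR^n$ of positive Lebesgue measure $|K|$ whose complement is connected. A \emph{field around $K$} is a pair $u\in H^1_{loc}(\RR^n)$, $J\in L^2_{loc}(\RR^n;\RR^n)$ such that
\begin{equation}\label{eq:field}
\nabla\cdot J=0\quad\text{in }\RR^n,\qquad J=\nabla u\quad\text{a.e. outside }K.
\end{equation}
\end{defn}

The potential $u$ is harmonic outside $K$. The usual transmission conditions are contained, in weak form, in this definition. We write $K\doteq E$ if the symmetric difference of $K$ and $E$ has measure zero. For an ellipsoid $E$ this implies $E\subset K$, and it implies $K=E$ if $K$ is the closure of its interior.

\begin{defn}
A \emph{monotone law} is a set $\GG\subset\RR^n\times\RR^n$ such that
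\[
(\xi-\xi')\cdot(\zeta-\zeta')\ge0\qquad\text{for all }(\xi,\zeta),(\xi',\zeta')\in\GG.
\]
A field around $K$ \emph{obeys} $\GG$ if $(\nabla u(x),J(x))\in\GG$ for almost every $x\in K$.
\end{defn}

The basic example is $J=k\nabla u$ with a constant $k>0$, for which \eqref{eq:field} becomes
\begin{equation}\label{eq:iso}
\nabla\cdot\big((1+(k-1)\chi_K)\nabla u\big)=0.
\end{equation}
Other examples are constant anisotropic conductivities, nonlinear materials whose law is the gradient of a convex energy, and uniform permanent magnets, for which $J=\nabla u+M$ with a constant vector $M$.

We denote by $\av{\cdot}$ the mean value over $K$ and set
\[
\Cov_K(u,J):=\int_K\big(\nabla u-\av{\nabla u}\big)\cdot\big(J-\av{J}\big)\,dx .
\]
If the field obeys a monotone law, then
\begin{equation}\label{eq:cov}
\Cov_K(u,J)=\frac1{2|K|}\int_K\!\int_K\big(\nabla u(x)-\nabla u(x')\big)\cdot\big(J(x)-J(x')\big)\,dx\,dx'\ge0 .
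\end{equation}

We call $(u,J)$ a \emph{response to the uniform field} $e\in\RR^n$ if $u(x)-e\cdot x\to0$ as $|x|\to\infty$. The data $K$, $\GG$ and $e$ determine the response outside $K$. Indeed, let $(u,J)$ and $(u',J')$ be two responses. Then $w=u-u'$ is harmonic near infinity and tends to zero, so $w\nabla w=o(|x|^{1-n})$. Integration by parts gives $\int_{\RR^n}\nabla w\cdot(J-J')\,dx=0$. The integrand is nonnegative in $K$ and equals $|\nabla w|^2$ elsewhere, so $w=0$ outside $K$.

\subsection{A consequence of equal exterior fields}
The next lemma is a form of the orthogonality of gradients and divergence-free fields, familiar from the theory of composites \cite{Mil}.

\begin{lem}\label{lem:id}
Let $u,u_0\in H^1_{loc}(\RR^n)$, and let $J,J_0\in L^2_{loc}(\RR^n;\RR^n)$ be divergence free. Suppose that $u=u_0$ and $J=J_0$ outside a bounded set. Then for all harmonic polynomials $h$, $\tilde h$ and $H$,
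\begin{gather}
\int_{\RR^n}\Big[(\nabla u-\nabla h)\cdot(J-\nabla\tilde h)-(\nabla u_0-\nabla h)\cdot(J_0-\nabla\tilde h)\Big]dx=0,\label{eq:id1}\\
\int_{\RR^n}\big[(J-\nabla u)-(J_0-\nabla u_0)\big]\cdot\nabla H\,dx=0.\label{eq:id2}
\end{gather}
\end{lem}
\begin{proof}
The two integrands are equal to
\[
\nabla(u-u_0)\cdot(J-\nabla\tilde h)+\nabla(u_0-h)\cdot(J-J_0)
\quad\text{and}\quad
\nabla H\cdot(J-J_0)-\nabla(u-u_0)\cdot\nabla H .
\]
Each of these four terms is the product of the gradient of an $H^1_{loc}$ function and a divergence-free $L^2_{loc}$ field. In each term either the function or the field has compact support. Hence each term has integral zero.
\end{proof}

\section{Harmonic functions in confocal coordinates}\label{sec:conf}
Fix $c_1\ge\dots\ge c_n=0$ and consider the confocal ellipsoids
\[
E_b:=\Big\{x\in\RR^n:\ \sum_{j=1}^n\frac{x_j^2}{b^2+c_j^2}\le1\Big\},\qquad b>0 .
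\]
After a rigid motion every ellipsoid is of this form. As $b\to0$ these sets shrink to the null set
\[
E_0:=\Big\{x:\ x_j=0\text{ if }c_j=0,\ \ \sum_{c_j>0}x_j^2/c_j^2\le1\Big\}.
\]
For $\rho\in\RR$, let $a_j(\rho)=(\rho^2+c_j^2)^{1/2}$ if $c_j>0$ and $a_j(\rho)=\rho$ if $c_j=0$. Set
\[
\Pi(\rho):=\prod_{j=1}^na_j(\rho),\qquad \kappa(\rho):=\frac{\Pi(\rho)}{\rho},\qquad
X(\rho,\omega):=\big(a_j(\rho)\omega_j\big)_{j=1}^n,\quad\omega\in\Ss^{n-1}.
\]
Thus $|E_b|=v_n\Pi(b)$, where $v_n$ is the volume of the unit ball. We distinguish two cases.
\begin{enumerate}
\item If $c_{n-1}=0$, let $I=(0,\infty)$, $\MM=I\times\Ss^{n-1}$ and $\Sigma=E_0$.
\item If $c_{n-1}>0$, let $I=\RR$, $\MM=(I\times\Ss^{n-1})\setminus\{\rho=\omega_n=0\}$ and
\[
\Sigma=\Big\{x:\ x_n=0,\ \sum_{j<n}x_j^2/c_j^2=1\Big\}.
\]
\end{enumerate}
In both cases $\MM$ is connected and $\kappa$ is positive and real analytic on $I$. The compact set $\Sigma$ lies in a closed submanifold of codimension at least two.

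\begin{lem}\label{lem:cover}
The map $X:\MM\to\RR^n\setminus\Sigma$ is a real analytic local diffeomorphism and a covering. It has one sheet in the first case and two sheets in the second.
\end{lem}
\begin{proof}
Since $a_j'/a_j=\rho/a_j^2$, the Jacobian of $X$ with respect to $d\rho\,d\omega$ is
\[
W=\Pi\sum_j\frac{a_j'}{a_j}\,\omega_j^2=\kappa\sum_j\frac{\rho^2}{a_j^2}\,\omega_j^2 .
\]
Here $\rho^2/a_n^2\equiv1$, so $W>0$ on $\MM$. The equation
\begin{equation}\label{eq:rho}
\sum_j\frac{x_j^2}{\rho^2+c_j^2}=1
\end{equation}
has exactly one root $\rho^2>0$ if $x\notin E_0$, and none if $x\in E_0$. In the second case, a point of $E_0\setminus\Sigma$ has two preimages with $\rho=0$, which differ in the sign of $\omega_n$. So all fibres over $\RR^n\setminus\Sigma$ have the same finite cardinality, and the local diffeomorphism $X$ is a covering.
\end{proof}

Gradients and Laplacians on $\MM$ are always taken in the local coordinates $x=X(\rho,\omega)$. We identify the part $\{\rho>0\}$ of $\MM$ with $\RR^n\setminus E_0$. For $\rho\ne0$ put $y=(x_j/a_j^2)_{j=1}^n$ and $\nu=y/|y|$. On $\{\rho=b\}=\partial E_b$ the vector $\nu$ is the outward unit normal. Differentiating \eqref{eq:rho} gives
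\begin{equation}\label{eq:gradrho}
\nabla\rho=\frac{y}{\rho|y|^2}.
\end{equation}
Moreover $W=\kappa\rho^2|y|^2$, and $\partial_\rho X=\rho y$ is parallel to $\nabla\rho$. Hence
\begin{equation}\label{eq:orth}
W|\nabla\rho|^2=\kappa,\qquad \nabla\rho\cdot\nabla Y=0\quad\text{for every smooth }Y=Y(\omega).
\end{equation}
By continuity, \eqref{eq:orth} holds on all of $\MM$.

\begin{defn}\label{def:adapted}
Let $U$ be harmonic on $\MM$ and let $h,\tilde h$ be harmonic polynomials. The triple $(U,h,\tilde h)$ is \emph{adapted to $E_b$} if
\begin{equation}\label{eq:match}
U=h,\qquad\partial_\nu U=\partial_\nu\tilde h\qquad\text{on }\{\rho=b\},
\end{equation}
and the function $q:=(\nabla U-\nabla h)\cdot(\nabla U-\nabla\tilde h)$ satisfies
\begin{equation}\label{eq:sign}
q<0\ \text{ a.e. on }\{\rho>b\},\qquad q>0\ \text{ a.e. on }\MM\cap\{\rho<b\}.
\end{equation}
\end{defn}

The last set includes the second sheet $\{\rho<0\}$ when there is one. We now construct two families of adapted triples.

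\subsection{Uniform fields}
Fix $b>0$ and define
\[
t_j(\rho):=\Pi(b)\int_b^\rho\frac{dr}{a_j(r)^2\kappa(r)},\qquad g_j:=x_j\,t_j(\rho),\qquad\rho>0 .
\]
In the two-sheeted case the same formula defines $t_j$ on $\RR$ for $j<n$. For $j=n$ the integrand is $1/(r^2\kappa(r))$. It is even, so it has no residue at $r=0$. Thus $\rho\,t_n(\rho)$ extends analytically to $\RR$, which defines $t_n$ for $\rho<0$. Since $g_n=\omega_n\,\rho\,t_n(\rho)$, the vector field $g=(g_1,\dots,g_n)$ is analytic on $\MM$ in both cases. Let $T=(\partial_ig_j)$ be its Jacobian matrix.

\begin{lem}\label{lem:T}
The matrix $T$ is symmetric with trace $1$, and each $g_j$ is harmonic on $\MM$. The matrix $T^2-T$ is negative definite for $\rho>b$. It is positive definite for $\rho<b$, $\rho\ne0$.
\end{lem}
\begin{proof}
For $\rho\neq0$ we have $x_jt_j'=\Pi(b)y_j/\kappa$, so \eqref{eq:gradrho} gives
\begin{equation}\label{eq:T}
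T=\diag(t_1,\dots,t_n)+\frac{\Pi(b)}{\Pi(\rho)}\,\nu\otimes\nu .
\end{equation}
From $\Pi'/\Pi=\rho\sum_ja_j^{-2}$ we get $\sum_jt_j'=\Pi(b)\Pi'/\Pi^2$, and therefore
\begin{equation}\label{eq:sumt}
\sum_jt_j(\rho)=1-\frac{\Pi(b)}{\Pi(\rho)},\qquad\rho>0 .
\end{equation}
So $T$ is symmetric with trace $1$ for $\rho>0$, and on all of $\MM$ by analyticity. It follows that $\Delta g_j=\sum_i\partial_i\partial_jg_i=\partial_j\tr T=0$.

If $\rho>b$, then all $t_j$ are positive and $T$ is positive definite. Since $\tr T=1$ and $n\ge2$, every eigenvalue lies in $(0,1)$.

If $0<\rho<b$, then all $t_j$ are negative, so $T$ is negative definite on the hyperplane $\nu^\perp$. If $\rho<0$, then $t_1,\dots,t_{n-1}$ and $\Pi(\rho)$ are negative, so $T$ is negative definite on the hyperplane $\{\xi:\xi_n=0\}$. In both situations $T$ has at least $n-1$ negative eigenvalues. Since $\tr T=1$, the remaining eigenvalue is larger than $1$. Hence $\lambda^2-\lambda>0$ for every eigenvalue $\lambda$.
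\end{proof}

We recall how $g$ is related to the potential of $E_b$. Put
\begin{equation}\label{eq:Phi}
\ell_j(\rho):=\frac1{v_n}\int_\rho^\infty\frac{dr}{a_j(r)^2\kappa(r)},\qquad
\Phi(x):=\big(x_j\ell_j(\rho)\big)_{j=1}^n,\qquad\rho>0,
\end{equation}
and let $L:=|E_b|\diag(\ell_j(b))=\diag(t_j(\infty))$ be the matrix of depolarization factors. It is positive definite, and $\tr L=1$ by \eqref{eq:sumt}. We have
\begin{equation}\label{eq:Phig}
|E_b|\,\Phi=Lx-g .
\end{equation}
The vector field equal to $Lx$ in $E_b$ and to $Lx-g$ outside is locally Lipschitz and curl free. It has divergence $\chi_{E_b}$ and tends to zero at infinity. By Liouville's theorem it is the gradient of the Newtonian potential of $E_b$. Consequently, \emph{$-p\cdot\Phi$ is the exterior potential of $E_b$ when it is uniformly polarized with total moment $p\in\RR^n$}. The fact that $\Phi$ does not depend on $b$ is MacLaurin's theorem. For balls, that is, when all $c_j$ vanish, $\Phi(x)=x/(nv_n|x|^n)$.

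\begin{lem}\label{lem:unif}
Let $e,p\in\RR^n$ with $p\ne0$, let $b>0$, and set
\begin{equation}\label{eq:AB}
\tau:=p/|E_b|,\qquad A:=e-L\tau,\qquad B:=A+\tau .
\end{equation}
Then $U=e\cdot x-p\cdot\Phi$ extends to a harmonic function on $\MM$, and $(U,A\cdot x,B\cdot x)$ is adapted to $E_b$.
\end{lem}
\begin{proof}
By \eqref{eq:Phig}, $U=A\cdot x+\tau\cdot g$. This is harmonic on $\MM$, with gradient $A+T\tau$. On $\{\rho=b\}$ we have $g=0$ and $T=\nu\otimes\nu$, which gives \eqref{eq:match}. Finally,
\[
q=T\tau\cdot(T\tau-\tau)=\tau\cdot(T^2-T)\tau ,
\]
so \eqref{eq:sign} follows from Lemma~\ref{lem:T}.
\end{proof}

\subsection{Ellipsoidal harmonics}
By an \emph{ellipsoidal harmonic} we mean a nonconstant harmonic polynomial $P$ such that
\[
P(X(\rho,\omega))=R(\rho)Y(\omega)\qquad\text{for }\rho>0 .
\]
Examples are $x_j$, the products $x_ix_j$ with $i\ne j$, and the Lam\'e products in $\RR^3$. For balls, every nonconstant homogeneous harmonic polynomial is an example.

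Fixing one of the two variables shows that $Y$ is analytic on $\Ss^{n-1}$ and that $R$ extends analytically to $I$. The factorization then holds on $\MM$. The function $Y$ is not constant, because $P$ cannot be constant on $\partial E_b$. Green's formula and \eqref{eq:orth} give
\begin{equation}\label{eq:RR}
\kappa(b)R(b)R'(b)\int_{\Ss^{n-1}}Y^2\,d\omega=\int_{E_b}|\nabla P|^2dx>0,\qquad b>0 .
\end{equation}

\begin{lem}\label{lem:harm}
Let $P=RY$ be an ellipsoidal harmonic. There is an analytic function $V\ge0$ on $I$ such that $F(\rho)Y(\omega)$ is harmonic if and only if
\begin{equation}\label{eq:ode}
(\kappa F')'=VF .
\end{equation}
Let $F$ be a solution on $I$ which is not a multiple of $R$. For $b>0$ put $\alpha=F(b)/R(b)$ and $\beta=F'(b)/R'(b)$. Then $(FY,\alpha P,\beta P)$ is adapted to $E_b$.
\end{lem}
\begin{proof}
By \eqref{eq:orth}, every smooth $F=F(\rho)$ satisfies
\begin{equation}\label{eq:sep}
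W\Delta(FY)=(\kappa F')'\,Y+F\,W\Delta Y .
\end{equation}
The choice $F=R$ gives $W\Delta Y=-V(\rho)Y$ for $\rho>0$, with $V=(\kappa R')'/R$. Evaluating this at a fixed $\omega$ with $\omega_nY(\omega)\ne0$ shows that $V$ extends analytically to $I$. The identity $W\Delta Y=-VY$ then holds on $\MM$, and \eqref{eq:sep} gives the criterion \eqref{eq:ode}. For $0\le\eta\in C_c^\infty(I\setminus\{0\})$, integration by parts and \eqref{eq:orth} give
\[
\int_I\eta V\,d\rho\int_{\Ss^{n-1}}Y^2d\omega=-\int_\MM\eta\,Y\Delta Y\;W\,d\rho\,d\omega=\int_\MM\eta\,|\nabla Y|^2\,W\,d\rho\,d\omega\ge0 .
\]
Hence $V\ge0$.

Let $\varphi$ and $\psi$ be the solutions of \eqref{eq:ode} with $\varphi(b)=\psi'(b)=0$ and $\varphi'(b)=\psi(b)=1$. Every solution $f$ satisfies $(\kappa ff')'=\kappa f'^2+Vf^2\ge0$. Therefore $(\rho-b)\varphi\varphi'>0$ for $\rho\ne b$, and $(\rho-b)\psi\psi'\ge0$. It follows that on $I\setminus\{b\}$
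\begin{equation}\label{eq:phipsi}
\varphi'>0,\qquad(\rho-b)\varphi>0,\qquad\psi\ge1,\qquad(\rho-b)\psi'\ge0 .
\end{equation}
Comparing initial values at $b$, we find
\[
F-\alpha R=(\beta-\alpha)R'(b)\,\varphi,\qquad F-\beta R=(\alpha-\beta)R(b)\,\psi .
\]
This proves \eqref{eq:match} and shows that $\alpha\ne\beta$. It also gives
\[
q=-(\alpha-\beta)^2R(b)R'(b)\Big(\varphi'\psi'\,Y^2|\nabla\rho|^2+\varphi\psi\,|\nabla Y|^2\Big).
\]
Since $\nabla Y\ne0$ almost everywhere, \eqref{eq:sign} follows from \eqref{eq:RR} and \eqref{eq:phipsi}.
\end{proof}

\section{Comparison of an arbitrary inclusion with an ellipsoid}\label{sec:comp}
The complement of an inclusion may pass through $E_0$. A potential which equals $U$ near infinity therefore need not equal the branch $\rho>0$ of $U$ everywhere outside the inclusion. It does, however, agree locally with some branch.

\begin{lem}\label{lem:cont}
Let $K$ be an inclusion, let $u$ be harmonic in $\RR^n\setminus K$, and let $U$ be harmonic on $\MM$. Suppose that $u=U$ for large positive $\rho$. Then near each point of $\RR^n\setminus(K\cup\Sigma)$ we have $u=U\circ\iota$ for some local inverse $\iota$ of $X$.
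\end{lem}
\begin{proof}
The open set $G=\RR^n\setminus(K\cup\Sigma)$ is connected, because $\RR^n\setminus K$ is connected and $\Sigma$ has codimension at least two. The set $G'\subset G$ of points with the stated property is open and nonempty. Let $x\in G$ be a limit point of $G'$, and let $O\subset G$ be a ball centred at $x$. By Lemma~\ref{lem:cover}, every local inverse of $X$ at a point of $O$ extends to $O$. For one such inverse $\iota$, the harmonic functions $u$ and $U\circ\iota$ agree on a nonempty open subset of $O$, and hence on $O$. Thus $x\in G'$, and so $G'=G$.
\end{proof}

\begin{prop}\label{prop:comp}
Let $(U,h,\tilde h)$ be adapted to $E=E_b$. Let $(u,J)$ be a field around an inclusion $K$ such that $u=U$ for large positive $\rho$. Then
\begin{equation}\label{eq:comp}
\int_K(\nabla u-\nabla h)\cdot(J-\nabla\tilde h)\,dx\le0,
\end{equation}
with equality if and only if $K\doteq E$. Moreover, for every harmonic polynomial $H$,
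\begin{equation}\label{eq:mom}
\int_K(J-\nabla u)\cdot\nabla H\,dx=\int_E\nabla(\tilde h-h)\cdot\nabla H\,dx .
\end{equation}
\end{prop}
\begin{proof}
Define $(u_0,J_0)=(h,\nabla\tilde h)$ in $E$, and $(u_0,J_0)=(U,\nabla U)$ in $\RR^n\setminus E=\{\rho>b\}$. By \eqref{eq:match} this is a field around $E$. It agrees with $(u,J)$ outside a bounded set, so Lemma~\ref{lem:id} applies. Identity \eqref{eq:id2} is precisely \eqref{eq:mom}.

Consider the locally integrable functions
\[
Q=(\nabla u-\nabla h)\cdot(J-\nabla\tilde h),\qquad Q_0=(\nabla u_0-\nabla h)\cdot(J_0-\nabla\tilde h).
\]
We have $Q_0=0$ in $E$, and $Q_0<0$ almost everywhere outside $E$ by \eqref{eq:sign}. Identity \eqref{eq:id1} reads
\begin{equation}\label{eq:split}
\int_KQ\,dx=\int_{K\setminus E}Q_0\,dx-\int_{\RR^n\setminus K}(Q-Q_0)\,dx .
\end{equation}

By Lemma~\ref{lem:cont}, for almost every $x\notin K$ there is a point $z\in X^{-1}(x)$ with $Q(x)=q(z)$. Since $X$ maps null sets to null sets, we may disregard the points $z$ at which \eqref{eq:sign} fails. If $x$ is an interior point of $E$, then $|\rho(z)|<b$, so $Q(x)>0=Q_0(x)$. If $x\notin E$, there are two possibilities. Either $\rho(z)>b$, and then $Q(x)=Q_0(x)$. Or $\rho(z)<-b$, and then $Q(x)>0>Q_0(x)$.

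Thus $Q\ge Q_0$ almost everywhere outside $K$, with strict inequality almost everywhere in $E\setminus K$. Now \eqref{eq:split} gives \eqref{eq:comp}, and equality forces $|K\setminus E|=|E\setminus K|=0$.

Conversely, suppose that $K\doteq E$. Then $E\subset K$, so $u=u_0$ on the connected set $\RR^n\setminus K$ by analyticity. Both terms on the right of \eqref{eq:split} vanish.
\end{proof}

\section{Inclusions with an ellipsoidal response}\label{sec:main}
\subsection{Do only ellipsoids respond like ellipsoids?}
Proposition~\ref{prop:comp} uses no constitutive law in $K$. Also, Lemma~\ref{lem:unif} lets us compare $K$ with any member of the confocal family. Choosing the member with the same volume as $K$ leads to our main result.

\begin{thm}[Uniform fields]\label{thm:main}
Let $(u,J)$ be a field around an inclusion $K\subset\RR^n$. Suppose that for some $e,p\in\RR^n$ with $p\ne0$,
\begin{equation}\label{eq:resp}
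u(x)=e\cdot x-p\cdot\Phi(x)\qquad\text{for large }|x|,
\end{equation}
where $\Phi$ is defined in \eqref{eq:Phi}. Let $E_b$ be the ellipsoid of the corresponding confocal family with $|E_b|=|K|$. Then
\[
\Cov_K(u,J)\le0,
\]
with equality if and only if $K\doteq E_b$. In particular, if the field obeys any monotone law, then $K\doteq E_b$.
\end{thm}
\begin{proof}
Let $A$ and $B$ be given by \eqref{eq:AB}. By Lemma~\ref{lem:unif}, Proposition~\ref{prop:comp} applies with $h=A\cdot x$ and $\tilde h=B\cdot x$. Take $H=x_1,\dots,x_n$ in \eqref{eq:mom}. Since $|K|=|E_b|$, we obtain $\av J-\av{\nabla u}=B-A$. In other words,
\[
\av{\nabla u}-A=\av J-B=:\delta .
\]
Therefore
\begin{equation}\label{eq:key}
\Cov_K(u,J)+|K|\,|\delta|^2=\int_K(\nabla u-A)\cdot(J-B)\,dx\le0 .
\end{equation}
This shows that $\Cov_K(u,J)\le0$. If $\Cov_K(u,J)=0$, then equality holds in \eqref{eq:key}, and $K\doteq E_b$ by Proposition~\ref{prop:comp}.

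Conversely, let $K\doteq E_b$. Then equality holds in \eqref{eq:key}. With $u_0$ as in the proof of the proposition, $u-u_0$ vanishes outside $K$. Hence $|K|\delta=\int_{\RR^n}\nabla(u-u_0)\,dx=0$, and so $\Cov_K(u,J)=0$.

The last assertion follows from \eqref{eq:cov}.
\end{proof}

The case in which all $c_j$ vanish deserves a separate statement.

\begin{cor}\label{cor:dipole}
Let a field around an inclusion $K$ obey a monotone law. Suppose that
\[
u(x)=e\cdot x+\frac{p\cdot(x-x_0)}{|x-x_0|^n}\qquad\text{for large }|x|,
\]
with some $e,p,x_0\in\RR^n$, $p\ne0$. Then, up to a null set, $K$ is a ball centred at $x_0$.
\end{cor}

\begin{rem}
The connectedness of $\RR^n\setminus K$ cannot be dropped, since a homogeneous isotropic spherical shell also responds as an exact dipole. Nor can the homogeneity of the material: one may attach to a conducting ball a piece of any shape with conductivity $1$.
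\end{rem}

\begin{rem}
Take $e=0$ and the law $J=\nabla u+M$. Then $u$ is a directional derivative of the Newtonian potential of $K$. In this special case Corollary~\ref{cor:dipole} reduces to the characterization of balls in \cite{ASZ}.
\end{rem}

\subsection{Applied fields of higher degree}
For isotropic conductors the same argument applies to every ellipsoidal harmonic. We only have to weight the volume by $|\nabla P|^2$.

\begin{thm}[Ellipsoidal harmonics]\label{thm:harm}
Let $K$ be an inclusion, and let $u\in H^1_{loc}(\RR^n)$ solve \eqref{eq:iso} with a constant $k>0$. Let $P=RY$ be an ellipsoidal harmonic. Suppose that $u=F(\rho)Y(\omega)$ for large $\rho$, where $F$ is not a multiple of $R$. Then $K\doteq E_b$ for some $b>0$.
\end{thm}
\begin{proof}
The function $F$ solves the linear equation \eqref{eq:ode} for large $\rho$, so it extends to a solution on $I$. The integral $\int_{E_b}|\nabla P|^2dx$ increases continuously from $0$ to $\infty$ with $b$. Hence we can choose $b$ such that
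\[
\int_{E_b}|\nabla P|^2dx=\int_K|\nabla P|^2dx=:N>0 .
\]
Apply Proposition~\ref{prop:comp} to the triple $(FY,\alpha P,\beta P)$ of Lemma~\ref{lem:harm}, with $J=k\nabla u$ in $K$. Put $\gamma=N^{-1}\int_K\nabla u\cdot\nabla P\,dx$. Identity \eqref{eq:mom} with $H=P$ gives $(k-1)\gamma=\beta-\alpha$, that is, $k\gamma-\beta=\gamma-\alpha$. Since $\nabla u-\gamma\nabla P$ is orthogonal to $\nabla P$ in $L^2(K)$,
\[
\int_K(\nabla u-\alpha\nabla P)\cdot(k\nabla u-\beta\nabla P)\,dx=k\int_K|\nabla u-\gamma\nabla P|^2dx+(\gamma-\alpha)^2N\ge0 .
\]
Thus equality holds in \eqref{eq:comp}, and $K\doteq E_b$.
\end{proof}

\section{Applications to the inverse conductivity problem}\label{sec:app}
\subsection{Global uniqueness for ellipsoids}
We first suppose that the material is known.

\begin{thm}\label{thm:uni}
Let $m:\RR^n\to\RR^n$ be continuous and monotone, and let $e\in\RR^n$ satisfy $m(e)\ne e$. Let $E$ be an ellipsoid and $K$ an arbitrary inclusion. Let $u_E$ and $u_K$ be the potentials of their responses to $e$ under the law $J=m(\nabla u)$. If $u_K=u_E$ on a nonempty open set outside a ball containing $K\cup E$, then $K\doteq E$.

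In particular, this holds for \eqref{eq:iso} with any positive $k\ne1$ and any $e\ne0$.
\end{thm}
\begin{proof}
Choose coordinates in which $E=E_b$. The eigenvalues of $L$ lie in $(0,1)$. So the continuous map $\xi\mapsto L^{-1}\xi-\xi+m(\xi)$ is strongly monotone, and hence onto by Brouwer's theorem. Thus there is a vector $A$ with
\begin{equation}\label{eq:A}
A+L\tau=e,\qquad\text{where }\tau:=m(A)-A .
\end{equation}
We have $\tau\ne0$, since otherwise $A=e$ and $m(e)=e$. Put $p=|E|\tau$ and $U=e\cdot x-p\cdot\Phi$. By Lemma~\ref{lem:unif}, the triple $(U,A\cdot x,m(A)\cdot x)$ is adapted to $E$.

The pair equal to $(A\cdot x,m(A))$ in $E$ and to $(U,\nabla U)$ outside is a response of $E$ to $e$. By the uniqueness noted in Section~\ref{sec:form}, $u_E=U$ outside $E$. Analyticity then gives $u_K=U$ near infinity. The left side of \eqref{eq:comp} is
\[
\int_K(\nabla u_K-A)\cdot\big(m(\nabla u_K)-m(A)\big)\,dx\ge0 .
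\]
Hence equality holds in \eqref{eq:comp}, and $K\doteq E$.
\end{proof}

The condition $m(e)\ne e$ is necessary, because otherwise $e\cdot x$ is the response of every inclusion.

\begin{rem}\label{rem:glue}
Let $\Omega$ be a bounded Lipschitz domain containing $K\cup E$. Suppose that a solution for $K$, defined only in $\Omega$, has the same voltage and normal current on $\partial\Omega$ as $u_E$. Extending it by $u_E$ gives a response of $K$ to $e$, so again $K\doteq E$. Thus one Cauchy pair on $\partial\Omega$ distinguishes $E$ from all other inclusions in $\Omega$.
\end{rem}

Next we allow the conductivity to be unknown. We call $e\ne0$ a \emph{principal direction} of $E_b$ if it is an eigenvector of $\diag(c_1,\dots,c_n)$.

\begin{thm}\label{thm:unik}
Let an ellipsoid $E$ have conductivity $k\ne1$ and let an inclusion $K$ have conductivity $k'$, where $k$ and $k'$ are positive constants. Suppose that their responses to one uniform field $e\ne0$ agree near infinity. Then $K$ is, up to a null set, an ellipsoid confocal with $E$. If $e$ is not a principal direction of $E$, then $K\doteq E$ and $k'=k$. If $e$ is a principal direction, then every confocal ellipsoid sufficiently close to $E$ has the same response for a suitable conductivity.
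\end{thm}
\begin{proof}
Let $E=E_b$. As in the previous proof, its response is $e\cdot x-p\cdot\Phi$ with $p\ne0$. Since $\tau=(k-1)A$, equation \eqref{eq:A} becomes
\begin{equation}\label{eq:ep}
e_j=p_j\Big(\frac1{(k-1)|E_b|}+\ell_j(b)\Big),\qquad j=1,\dots,n .
\end{equation}
By Theorem~\ref{thm:main}, $K\doteq E_{b'}$ for some $b'>0$. We have $k'\ne1$, because the induced field does not vanish. The components of $\Phi$ are linearly independent, so \eqref{eq:ep} also holds for $(b',k')$ with the same $p$.

If $e$ is not a principal direction, there are indices $i,j$ with $e_ie_j\ne0$ and $c_i\ne c_j$. Then $p_ip_j\neq0$ and
\[
\ell_i(b)-\ell_j(b)=\frac{e_i}{p_i}-\frac{e_j}{p_j}=\ell_i(b')-\ell_j(b').
\]
By \eqref{eq:Phi} the function $\ell_i-\ell_j$ is strictly monotone. Hence $b'=b$, and \eqref{eq:ep} gives $k'=k$.

Now let $e$ be a principal direction. The factors multiplying $p_j$ in \eqref{eq:ep} are nonzero, since $k>0$ and $0<|E_b|\ell_j(b)<1$. So $p_j=0$ whenever $e_j=0$, and the remaining equations in \eqref{eq:ep} are all equivalent to one equation for $(b,k)$. For $b'$ close to $b$ this equation has a solution $k'$ close to $k$.
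\end{proof}

\subsection{Boundary measurements and neutral coatings}
When the surrounding conductor is itself an ellipsoid, our results can be stated in terms of elementary boundary data.

\begin{thm}\label{thm:bdry}
Let $\Omega$ be the interior of $E_{b_0}$ and let $K\subset\Omega$ be an inclusion. Let $u\in H^1(\Omega)$ and $J\in L^2(\Omega;\RR^n)$ satisfy \eqref{eq:field} in $\Omega$. Then $K\doteq E_b$ for some $b<b_0$, provided that one of the following conditions holds.
\begin{enumerate}
\item The field obeys a monotone law in $K$, and for some vectors $\xi\ne\zeta$,
\[
u=\xi\cdot x,\qquad J\cdot\nu=\zeta\cdot\nu\qquad\text{on }\partial\Omega .
\]
\item We have $J=k\nabla u$ in $K$ with a constant $k>0$, and for some ellipsoidal harmonic $P$ and some numbers $\alpha_0\ne\beta_0$,
\[
u=\alpha_0P,\qquad J\cdot\nu=\beta_0\,\partial_\nu P\qquad\text{on }\partial\Omega .
\]
\end{enumerate}
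\end{thm}
\begin{proof}
In the first case, apply Lemma~\ref{lem:unif} to $E_{b_0}$ with $p=|E_{b_0}|(\zeta-\xi)$ and $e=\xi+L(\zeta-\xi)$. Then $A=\xi$ and $B=\zeta$, so $U=e\cdot x-p\cdot\Phi$ has the prescribed Cauchy data on $\partial\Omega$. Extending $(u,J)$ by $(U,\nabla U)$ gives a field around $K$ to which Theorem~\ref{thm:main} applies.

In the second case, let $F$ solve \eqref{eq:ode} with $F(b_0)=\alpha_0R(b_0)$ and $F'(b_0)=\beta_0R'(b_0)$. By \eqref{eq:RR}, $F$ is not a multiple of $R$. Extend $u$ by $FY$ and apply Theorem~\ref{thm:harm}. In both cases $E_b\subset K\subset\Omega$, so $b<b_0$.
\end{proof}

Consider a core $K$ with a coating $\Omega\setminus K$ of conductivity $1$, embedded in a medium with constant conductivity matrix $\sigma$. This coated inclusion is \emph{neutral} to the uniform field $\xi$ if the potential equals $\xi\cdot x$ outside $\Omega$. The boundary data in the first case then hold with $\zeta=\sigma\xi$, and we obtain the following.

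\begin{cor}
Let a coated inclusion have an ellipsoidal outer boundary and a core obeying a monotone law. If it is neutral to one uniform field $\xi$ with $\sigma\xi\ne\xi$, then the core is a confocal ellipsoid, up to a null set.
\end{cor}

The second case has a spectral interpretation.

\begin{cor}
Let $\Omega$ be an open ball, let $K\subset\Omega$ be an inclusion, and let $k>0$, $k\ne1$. Suppose that one nonconstant spherical harmonic is an eigenfunction of the Dirichlet-to-Neumann map of \eqref{eq:iso} in $\Omega$. Then $K$ is a concentric ball, up to a null set.
\end{cor}
\begin{proof}
Place the origin at the centre of $\Omega$. Let $P$ be the homogeneous harmonic polynomial with the given boundary values, and let $u$ solve \eqref{eq:iso} in $\Omega$ with $u=P$ on $\partial\Omega$. By assumption $\partial_\nu u=\beta_0\partial_\nu P$ for some $\beta_0$. Green's formula gives
\[
\int_\Omega(1+(k-1)\chi_K)|\nabla u|^2dx=\beta_0\int_\Omega|\nabla P|^2dx .
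\]
If $k<1$, then $\beta_0<1$, because $u$ minimizes the left side and $P$ is a competitor. If $k>1$, then $\beta_0\ge1$ by Dirichlet's principle. Equality would force both $u=P$ and $\nabla u=0$ in $K$, which is impossible. Thus $\beta_0\ne1$, and Theorem~\ref{thm:bdry} applies with $\alpha_0=1$.
\end{proof}

\section{Conclusions}
One uniform field suffices to recognize an ellipsoid from the outside, although for $n\ge3$ the uniformity of one interior field does not characterize it. The proof uses two facts about the unknown body: its complement is connected, and the covariance \eqref{eq:cov} of field and current is nonnegative. This is why neither the regularity of its boundary nor the form of its constitutive law plays a role.

The method does depend on the excitation. For an arbitrary current on the boundary of an arbitrary domain, the continuation of the exterior field of an ellipsoid can have singularities outside $\Sigma$, and we have no substitute for the sign property \eqref{eq:sign}. That form of the uniqueness question for ellipses is not settled here. Proposition~\ref{prop:comp} applies to every adapted triple, so it would be of interest to describe all the applied fields for which such a triple exists.

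\end{document}
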